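\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf\boldmath #1}}

\title{The universal $n$-pointed surface bundle gains no sections\\ over normal subgroups with small support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L. Chen proved that for $g>2$ the only sections of the universal $n$-pointed genus $g$ surface bundle are, up to homotopy, the $n$ marked points. We prove the same statement over infinite covers of the base. It holds over every normal subgroup of the pure mapping class group that contains a nontrivial element supported on an unmarked subsurface of genus less than $g/2$ with connected boundary, and over every finite index subgroup of such a group. The bound $g/2$ is optimal for all $g$ and $n$. For $g\ge3$ the result applies to the Torelli group, the Johnson kernel and the group generated by $k$th powers of Dehn twists. For $g\ge5$ it applies to every term of the Johnson filtration.
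\end{abstract}

\tableofcontents

\section{Introduction}

Let $S_g$ be a closed oriented surface of genus $g>1$ with marked points $x_1,\dots,x_n$. Write $\Mod_{g,n}$ for its mapping class group and $\PMod_{g,n}$ for the subgroup fixing each $x_i$. The marked points give sections $s_1,\dots,s_n$ of the universal bundle
\[
S_g\to \text{UDiff}(S_{g,n})\to \text{BDiff}(S_{g,n})=K(\PMod_{g,n},1).
\]
Chen \cite[Theorem 1.1]{Chen} proved Hain's conjecture that for $g>2$ there are no other sections up to homotopy.

Every subgroup $\Gamma\le\Mod_{g,n}$ has its own universal bundle
\begin{equation}\label{bundle}
S_g\to E_\Gamma\to B_\Gamma=K(\Gamma,1).
\end{equation}
Sections become easier to find as $\Gamma$ shrinks, and over a free group of infinite rank there are uncountably many. How small can $\Gamma$ be before a new section appears?

We answer this in terms of supports. A \emph{block of genus $h\ge1$} is a compact connected subsurface of genus $h$ that has one boundary component and contains no marked point.

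\begin{thm}[{\bf Sections over normal subgroups}]\label{main}
Let $n\ge0$ and $g>2h$. Let $N$ be a normal subgroup of $\PMod_{g,n}$ containing a nontrivial element supported on a block of genus $h$, and let $\Gamma$ have finite index in $N$. Then the bundle \eqref{bundle} has exactly $n$ homotopy classes of sections, those of $s_1,\dots,s_n$.
\end{thm}

Chen's theorem for $g>2$ is the case $h=1$, $\Gamma=\PMod_{g,n}$. The inequality $g>2h$ cannot be relaxed.

\begin{thm}[{\bf The bound is optimal}]\label{sharp}
For all $g\ge2$ and $n\ge0$ there is a normal subgroup $\Gamma$ of $\PMod_{g,n}$ that contains a nontrivial element supported on a block of genus $\lceil g/2\rceil$ and for which \eqref{bundle} has uncountably many homotopy classes of sections.
\end{thm}

We deduce Theorem \ref{main} from a statement that needs no normality and lets the marked points be permuted. For a block $Y$, let $\Mod(Y)\le\PMod_{g,n}$ be the group of classes supported on $Y$, and put $\Gamma_Y=\Gamma\cap\Mod(Y)$. Call $\Gamma$ \emph{$h$-twisting} if, for every block $Y$ of genus $h$, some element of $\Gamma_Y$ has nonzero fractional Dehn twist coefficient along $\partial Y$.

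\begin{thm}[{\bf Sections over twisting subgroups}]\label{general}
Let $g>2h$ and let $\Gamma\le\Mod_{g,n}$ be $h$-twisting. Then $x_i\mapsto s_i$ is a bijection from the set of marked points fixed by $\Gamma$ to the set of homotopy classes of sections of \eqref{bundle}.
\end{thm}

The closest earlier results concern the Torelli group. Chen \cite{ChenTorelli} classified the sections over it for $g\ge4$ and left $g=3$ open. For $n=0$, Chen and Salter \cite{CS}, repairing an argument of Mess, showed that its finite index subgroups admit no section when $g\ge4$. Luo and Watanabe \cite{LW} showed that there is no section for $g\ge3$ and $n=0$ over finite index subgroups of the mapping class group that contain the Johnson kernel. Our hypothesis is modeled on the work of Brendle and Margalit \cite{BM} on automorphisms of normal subgroups, where they conjecture a threshold of $g/2$. Theorem \ref{sharp} follows quickly from the free normal subgroups of Clay, Mangahas and Margalit \cite{CMM}.

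\subsection{The strategy of proof}
A section should be thought of as an extra point on the surface. As in \cite{ChenTorelli,CS}, commuting elements of $\Gamma$ tell us whether this point is inside or outside a given block. We record its position as a vertex of the tree dual to the boundary of the block, in the spirit of \cite{KLS}. We then prove that the point is outside \emph{every} block. This lets us lift every nonseparating Dehn twist, whether or not it is in $\Gamma$, and so extend the section to all of $\PMod_{g,n}$. There Chen's theorem applies.

\subsection{The key ingredient}
The earlier proofs use the lantern relation, handle-pushing subgroups or relative completions, and these are not available in a general $N$. We replace them by a monotonicity argument. Take two blocks $Y,Y'$ that miss the extra point, and an arc joining them. We sweep a sequence of other blocks sideways across this arc. Once the point has been left behind, it stays behind. On the other hand, we can make the sweep periodic modulo $\Gamma_Y\times\Gamma_{Y'}$. So the point is never passed at all (Proposition \ref{channel}). The sweep is built from the positive sequences of arcs that Roberts \cite{Roberts} used to construct taut foliations, together with a surgery of Honda, Kazez and Mati\'c \cite{HKM}.

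\subsection{Applications}
\begin{cor}\label{examples}
Let $n\ge0$ and $k\ge1$. The bundle \eqref{bundle} has exactly $n$ homotopy classes of sections whenever $\Gamma\le\PMod_{g,n}$ contains a finite index subgroup of one of the following groups.

1) For $g\ge3$: the Torelli group, the Johnson kernel, or the group generated by the $k$th powers of the nonseparating Dehn twists.

2) For $g\ge5$: any term of the Johnson filtration, or of the lower central or derived series of the Torelli group.
\end{cor}

For $n=0$ this says that the Birman exact sequence does not virtually split over any of these groups. Our results do not cover the terms of the Johnson filtration beyond the Johnson kernel when $g=3$ or $4$.

\section{The translation into a problem about regions of the universal cover}
In this section we restate Theorem \ref{general} in terms of splittings, and we use a splitting to attach a region to every block. Until Section \ref{last} we fix $g>2h$, write $S=S_g$, and use the word block only for genus $h$. Simple curves and arcs avoid the marked points.

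\subsection{Sections and splittings}
Let $\wt S$ be the universal cover of the closed surface $S$. Let $\pi$ be its deck group and $\wt P$ the preimage of the marked points. The lifts to $\wt S$ of mapping classes form an extension
\[
1\to\pi\to\wt{\Mod}_{g,n}\to\Mod_{g,n}\to1 .
\]
Homotopy classes of sections of \eqref{bundle} correspond to $\pi$-conjugacy classes of splittings $\sigma:\Gamma\to\wt{\Mod}_{g,n}$; see \cite[Section 2.1]{Chen}. The section $s_i$ corresponds to the splittings whose image fixes a lift of $x_i$.

\begin{thm}\label{group}
If $\Gamma\le\PMod_{g,n}$ is $h$-twisting and $\sigma$ is a splitting over $\Gamma$, then $\sigma(\Gamma)$ fixes exactly one point of $\wt P$.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{general} assuming Theorem \ref{group}]
The subgroup $\Gamma\cap\PMod_{g,n}$ is $h$-twisting and normal in $\Gamma$. So the one point of $\wt P$ that it fixes is fixed by all of $\sigma(\Gamma)$. This point determines $\sigma$. Hence splittings correspond bijectively and $\pi$-equivariantly to lifts of marked points fixed by $\Gamma$.
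\end{proof}

\subsection{Twisting elements}\label{twisting}
Give the interior of a block $Y$ a complete hyperbolic metric of finite area. Take the upper half-plane as its universal cover, with a cusp at $\infty$ whose stabilizer is generated by $x\mapsto x+1$. Using the lifts that are the identity on a horoball at $\infty$, the group $\Mod(Y)$ acts on $\R$ by increasing homeomorphisms that commute with $x\mapsto x+1$. Up to sign, the fractional Dehn twist coefficient is the translation number of this action \cite{HKM,IK}. So it is nonzero exactly when the element has no fixed point in $\R$. We call such elements \emph{twisting}. Their nonzero powers are twisting too.

\begin{lem}\label{normal}
Let $1\ne f\in\Mod(Y)$. If $G\le\Mod(Y)$ contains a nonzero power of each conjugate of $f$, then $G$ contains a twisting element.
\end{lem}
\begin{proof}
Otherwise every element of $G$ moves every point by less than $1$, and the supremum of an orbit is fixed by $G$. An increasing homeomorphism has the same fixed points as its nonzero powers. So the set $F$ of points fixed by all conjugates of $f$ is nonempty, closed and $\Mod(Y)$-invariant.

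Let $x\in F$. Nonseparating simple closed geodesics fill $Y$, so the geodesic from $\infty$ to $x$ crosses a lift of one of them, say $e$. As $k\to\pm\infty$, the points $T_e^k(x)$ tend to the endpoints of the first lift crossed. These endpoints lie in $F$, so all conjugates of $f$ preserve $e$. Thus $f$ preserves every nonseparating curve and is central in $\Mod(Y)$. The center is generated by the boundary twist, or by a square root of it if $h=1$. So $f^2$ is a nontrivial translation, contradicting $F\ne\emptyset$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} assuming Theorem \ref{general}]
The group $\PMod_{g,n}$ is transitive on blocks. So every $N_Y$ is a nontrivial normal subgroup of $\Mod(Y)$, and $\Gamma_Y$ has finite index in it. By Lemma \ref{normal}, $\Gamma$ is $h$-twisting.
\end{proof}

\subsection{The region of a block}
From now on $\Gamma$ and $\sigma$ are as in Theorem \ref{group}. For a block $Y$, the components of the preimage of $Y$ in $\wt S$ are its \emph{lifts}, and the components of the preimage of $S\setminus Y$ are its \emph{outer regions}. Together they are the vertices of a bipartite tree $\mathcal T_Y$, whose edges are the lines covering $\partial Y$.

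If a lift of $f\in\Mod(Y)$ preserves an outer region, it agrees there with a deck transformation. We will often show that such a deck transformation is trivial by observing that it preserves two distinct lifts of a multicurve whose components are essential and pairwise nonhomotopic.

\begin{lem}\label{bounded}
A lift $\wt f$ of a twisting element of $\Mod(Y)$ is the identity on at most one outer region. Its fixed set in $\mathcal T_Y$ is bounded.
\end{lem}
\begin{proof}
If $\wt f$ fixes two edges at an outer region, it is the identity there. So the first statement implies the second. Also, if $\wt f$ were the identity on two outer regions, it would be the identity on all those between them. It would then fix pointwise two boundary lines of one lift of $Y$, which gives a fixed point in $\R$.
\end{proof}

Let $C_Y$ be the group generated by the $\Gamma_{Y'}$ with $Y'$ a block disjoint from $Y$. In the next lemma homotopies ignore the marked points, and curves and arcs need not be simple.

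\begin{lem}\label{orbits}
The group $C_Y$ has no finite orbit on the homotopy classes of essential arcs, or of essential nonperipheral closed curves, in $\overline{S\setminus Y}$.
\end{lem}
\begin{proof}
Let $\eta$ have a finite orbit. The surface $S\setminus Y$ has genus greater than $h$, so the boundaries of the blocks inside it fill it. Choose such a block $Y'$ whose boundary crosses $\eta$ essentially. Some twisting element $f\in\Gamma_{Y'}$ fixes $\eta$ with its orientation.

If $\eta$ is an arc, a lift of $f$ preserves two lifts of $\partial Y$ that lie in different outer regions of $Y'$. In each of these regions it also preserves the boundary line facing the other region. So it is the identity on both, contradicting Lemma \ref{bounded}.

If $\eta$ is closed, view it as an element of $\pi$. It has an axis in $\mathcal T_{Y'}$ and commutes with a lift $\wt f$. Then some $\wt f^{\,i}\eta^j$ with $i\ne0$ fixes this axis pointwise, again contradicting Lemma \ref{bounded}.
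\end{proof}

\begin{lem}\label{dichotomy}
Either $\sigma(\Gamma_Y)$ is the identity on an outer region of $Y$, or $\sigma(C_Y)$ preserves exactly one lift of $Y$.
\end{lem}
\begin{proof}
The groups $A=\sigma(\Gamma_Y)$ and $B=\sigma(C_Y)$ commute. Let $a\in A$ lift a twisting element. Suppose that $a$ has an axis in $\mathcal T_Y$. Each outer region on the axis determines an essential arc in $\overline{S\setminus Y}$. Only finitely many classes occur, because $a$ acts trivially on such classes. Since $B$ preserves the axis, this contradicts Lemma \ref{orbits}.

So the fixed set of $a$ is nonempty and bounded, and $B$ fixes its center. By Lemma \ref{orbits}, $B$ does not fix two edges at one outer region. Hence the fixed tree of $B$ either contains exactly one lift of $Y$ or is a single outer region $R$.

In the second case each element of $A$ agrees on $R$ with a deck transformation $\eta$ that commutes with $B$. If $\eta\ne1$, it is peripheral by Lemma \ref{orbits}. Then $B$ fixes the boundary line of $R$ preserved by $\eta$, which is impossible. So $A$ is the identity on $R$.
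\end{proof}

\begin{defn}
If $\sigma(\Gamma_Y)$ is the identity on an outer region, we call $Y$ \emph{outer} and denote that region by $R_Y$. It is unique by Lemma \ref{bounded}. Otherwise $R_Y$ is the lift of $Y$ preserved by $\sigma(C_Y)$.
\end{defn}

The region $R_Y$ follows $Y$ under isotopy, and
\begin{equation}\label{equivariance}
R_{\gamma Y}=\sigma(\gamma)R_Y\qquad\text{for }\gamma\in\Gamma .
\end{equation}

\begin{lem}\label{meet}
If $Y$ and $Y'$ are disjoint blocks, then $R_Y\cap R_{Y'}\ne\emptyset$. In particular, at least one of them is outer.
\end{lem}
\begin{proof}
Both regions are subtrees of the tree dual to $\partial Y\cup\partial Y'$. By \eqref{equivariance} both are invariant under $\sigma(\Gamma_Y\times\Gamma_{Y'})$. If they are disjoint, this group fixes the segment joining them. The first edge of the segment covers $\partial Y$ and the last covers $\partial Y'$. So some interior vertex is a lift $\wt X$ of $S\setminus(Y\cup Y')$. The group preserves two boundary lines of $\wt X$ and is therefore the identity on $\wt X$. By definition, both $R_Y$ and $R_{Y'}$ then contain $\wt X$, a contradiction.
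\end{proof}

Let $\wt W$ be a lift of a block $W$, and let $K$ be a connected set disjoint from $\wt W$. We say that $\wt W$ \emph{points to} $K$ if $R_W$ and $K$ lie in the same component of $\wt S\setminus\wt W$. If $\wt W=R_W$, it points nowhere.

\begin{lem}\label{point}
Of two lifts $\wt W,\wt W'$ of disjoint blocks, at least one points to the other.
\end{lem}
\begin{proof}
Let $K$ be the component of $\wt S\setminus\wt W$ containing $\wt W'$, and define $K'$ symmetrically. Then $K\cup K'=\wt S$, so a point of $R_W\cap R_{W'}$ lies in one of them. If it lies in $K$, then $R_W\subset K$; similarly for $K'$.
\end{proof}

\section{The construction of positive sequences of arcs}
This section concerns a single block $Y$, with the notation of Section \ref{twisting}. Nothing here depends on the orientation chosen for $\R$.

An \emph{arc} is a number $a\in\R$ such that the geodesic from $\infty$ to $a$ projects to a simple geodesic with both ends in the cusp. The other end of this geodesic gives a unique arc $\bar a\in(a,a+1)$. We call an arc nonseparating if its projection is, and two arcs \emph{disjoint} if their projections do not cross. Disjoint arcs $a<b$ are \emph{adjacent} if no point of $(a,b)$ has the same projection as $a$ or $b$. The interval $(a,b)$ then describes a spike of $Y\setminus(a\cup b)$. Write
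\[
a\to b\quad\text{if $a,b$ are disjoint and } a<b<\bar a<\bar b<a+1 .
\]
In this case the ends of $a$ and $b$ alternate. So both arcs are nonseparating, and $Y\setminus(a\cup b)$ is connected of genus $h-1$. These are the positive good pairs of \cite{Roberts}. We write $a\leadsto b$ if there is a sequence $a\to\cdots\to b$, possibly of length zero.

\begin{prop}\label{positive}
Let $u,u'$ be nonseparating arcs with $u'\ge u+2$. For every sufficiently large $k$ there is a sequence $u=u_0\to u_1\to\cdots\to u_k=u'$.
\end{prop}

The constant $2$ does not depend on how often $u$ and $u'$ intersect, and this is what we will need. We begin with two lemmas. The first is the surgery of \cite[Section 5]{HKM}.

\begin{lem}\label{surgery}
Any arcs $a<b$ are joined by an increasing sequence of arcs in which consecutive terms are adjacent.
\end{lem}
\begin{proof}
Suppose that $a$ and $b$ cross. Go from $\infty$ toward $b$ until you first meet a lift of $a$, and follow this lift to its smaller endpoint $a_1$. Then $a\le a_1<b$. The path projects to an embedded arc that can be pushed off $a$ and has fewer crossings with $b$ than $a$ has. By induction we get an increasing sequence with consecutive terms disjoint. Between two consecutive terms, insert all other arcs that have the same projection as one of the two.
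\end{proof}

\begin{lem}\label{gap}
Let $h\ge2$ and let $a<b$ be adjacent. There is a nonseparating arc $w$, disjoint from both, with $a<w<\bar w<b$.
\end{lem}
\begin{proof}
Let $F$ be the component of $Y\setminus(a\cup b)$ containing the spike $(a,b)$. It has at most four sides, and it is not a disk. Indeed, a quadrilateral would force $h=1$, and a triangle would have two sides glued to each other, which requires a second cusp.

If $F$ has positive genus, let $e$ be a nonseparating simple closed curve in $F$. Otherwise $F$ has at least two ends, and we let $e$ encircle one of them. Then an arc of $Y$ crosses $e$ once. In both cases $e$ is nonseparating in $Y$.

Let $w$ run from the spike to $e$ inside $F$, go once around $e$, and return. With the right orientation, $a\le w<\bar w\le b$. If $b\ne\bar a$, the interval $[a,b]$ contains only one end of each of the two geodesics, so the inequalities are strict. If $b=\bar a$, then $F$ has positive genus, and our choice of $e$ gives $w\ne a$.
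\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{positive}]
If $a\to b$, an arc $w$ in $Y\setminus(a\cup b)$ from the spike $(a,b)$ to the spike $(\bar a,\bar b)$ satisfies $a\to w\to b$. So a sequence can always be lengthened by one, and it suffices to prove $u\leadsto u'$.

Suppose that $h=1$. Then the ends of any two different disjoint geodesics alternate. So adjacent arcs $a<b$ satisfy either $a\to b$, or $b=\bar a$ and $a\to w\to b$ for some $w$. Lemma \ref{surgery} finishes this case. Now let $h\ge2$.

\step{Step 1: Passing one arc.} Let $a,w,w'$ be nonseparating, with $w$ and $w'$ disjoint from $a$, and suppose that
\begin{equation}\label{order}
\bar a-1<w<\bar w<a<w'<\bar w'<\bar a .
\end{equation}
We claim that $w\leadsto w'$. The surface $Y\setminus a$ has two ends, with spikes $(\bar a-1,a)$ and $(a,\bar a)$. Let $\lambda$ and $\rho$ be the Dehn twists about the curves encircling the first and second end. They commute, $\rho$ fixes $w$, and $\lambda$ fixes $w'$. The set $\mathcal C=\{x: x\to a\}$ consists of the arcs in $Y\setminus a$ from the first spike to the second.

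Since $w$ is nonseparating in $Y$, the spikes $(w,\bar w)$ and $(a,\bar a)$ lie in the same component of $Y\setminus(a\cup w)$. An arc $x$ joining them lies in $\mathcal C$ and satisfies $w\to x$. In the same way there is $x'\in\mathcal C$ with $x'\to w'$.

The quotient $\mathcal C/\langle\lambda,\rho\rangle$ is the set of isotopy classes of arcs joining the two ends of $Y\setminus a$, with no condition at the ends. Any two such classes are connected by a sequence of successively disjoint ones, by the usual surgery of arcs. If the class of $y\in\mathcal C$ is disjoint from a different class, then the latter has a representative $y'$ entering each spike just after $y$, and so $y\to y'$. Therefore $x\leadsto\lambda^i\rho^jx'$ for some integers $i,j$. Applying $\rho^{-j}$ gives
\[
w=\rho^{-j}w\to\rho^{-j}x\leadsto\lambda^ix'\to\lambda^iw'=w' .
\]

\step{Step 2: The general case.} Apply Lemma \ref{gap} to $(\bar u,u+1)$ and to $(\bar u'-1,u')$. We get nonseparating arcs $a$ disjoint from $u$ and $b$ disjoint from $u'$ with
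\[
\bar a-1<u<\bar u<a<b<u'<\bar u'<\bar b .
\]
Join $a$ to $b$ by Lemma \ref{surgery}. Insert an arc from Lemma \ref{gap} between any two consecutive terms, and then delete the separating terms. The two neighbors of a deleted arc lie on opposite sides of it, so they are disjoint. Inserting arcs with the same projections as before, we obtain a sequence $a=a_0<\dots<a_r=b$ of adjacent nonseparating arcs.

Choose $w_i\in(a_{i-1},a_i)$ by Lemma \ref{gap}, and put $w_0=u$ and $w_{r+1}=u'$. Each triple $w_i,a_i,w_{i+1}$ satisfies \eqref{order}. By Step 1, $u\leadsto u'$.
\end{proof}

\section{The regions of slides}
In this section we fix two disjoint \emph{outer} blocks $Y,Y'$ and produce more outer blocks by sliding a handle of one through the other. Let $X=S\setminus(Y\cup Y')$. By Lemma \ref{meet}, $R_Y\cap R_{Y'}$ is a lift $\wt X$ of $X$. The group $\sigma(\Gamma_Y\times\Gamma_{Y'})$ is the identity on $\wt X$.

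\subsection{Slides and strips}
A \emph{connector} is an embedded arc in $X$ from $\partial Y'$ to $\partial Y$. A pair of disjoint connectors $(\alpha,\beta)$ is \emph{long} if it does not separate $X$, and \emph{short} if it cuts off an unmarked rectangle. Since $X$ has positive genus, every connector belongs to a long pair. For a nonseparating arc $u\subset Y$, let $Y_u$ be the complement in $Y$ of a thin open neighborhood of $u$. It has genus $h-1$ and two boundary components.

\begin{defn}
Let $(\alpha,\beta)$ be long or short. Choose a nonseparating arc $v\subset Y'$ joining the endpoints of $\alpha$ and $\beta$, and a nonseparating arc $u\subset Y$ whose endpoints separate those of $\alpha$ and $\beta$ on $\partial Y$. The union of $Y_u$ with a thin band along $\alpha\cup v\cup\beta$ is a block. We call it a (long or short) \emph{slide of $Y$ along $(\alpha,\beta)$}. Slides of $Y'$ are defined symmetrically.
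\end{defn}

The group $\Mod(Y)\times\Mod(Y')$ is transitive on the slides of $Y$ along a given pair. A slide $W$ of $Y$ has two \emph{neighbors} $W_+$ and $W_-$, which are slides of $Y'$ disjoint from $W$. Each consists of $Y'_v$ and a band through $u$. The band of $W_+$ runs to the right of the band of $W$ along $\alpha$, and to its left along $\beta$. For $W_-$ the sides are exchanged. The goal of this section is the following.

\begin{thm}[{\bf Slides are outer}]\label{slides}
Every slide $W$ of $Y$ or $Y'$ is outer, and $R_W$ meets $\wt X$.
\end{thm}

Fix a connector $\alpha$ and a lift $\wt\alpha\subset\wt X$, and call the sides of $\alpha$ east and west. A \emph{strip} of a block $W$ along $\alpha$ is a component of $W\cap X$ that is a thin rectangle parallel to $\alpha$. A long slide along $(\alpha,\beta)$ has one such strip, and a short slide has two. Lift the strip parallel to $\wt\alpha$, and let $\wt W$ be the lift of $W$ containing it. The strip \emph{points east} if $\wt W$ points to the area just east of the lifted strip, and similarly for west.

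Every strip that we use is traversed once by a nonseparating simple closed curve in $W$. A lift of this curve separates the two sides, so no strip points both ways. For two strips of disjoint blocks lying next to each other, Lemma \ref{point} says:
\begin{equation}\label{rule}
\text{if the western strip does not point east, then the eastern strip points west.}
\end{equation}
We also need this rule for some blocks that intersect.

\begin{lem}\label{compare}
Let $W,W'$ be blocks with strips along $\alpha$, contained in an unmarked subsurface $Z$ of genus $h+1$ with connected boundary. Suppose that the two strips are joined by a segment $\delta$ across the gap between them, with interior outside $Z$. If some simple closed curve $d\subset S\setminus Z$ crosses $\delta$ exactly once, then \eqref{rule} holds.
\end{lem}
\begin{proof}
The curve $d$ is nonseparating in $S\setminus Z$, which has genus $g-h-1\ge h$. So $d$ lies in a block $W^*$ disjoint from $Z$. The lift of $d$ passing between the two lifted strips lies in a lift $\wt W^*$ that separates $\wt W$ from $\wt W'$. Now $\wt W^*$ fails to point to one of these two. By Lemma \ref{point} that one points to $\wt W^*$, and hence toward the gap.
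\end{proof}

In both of our applications, $Z$ is a regular neighborhood of a block, a simple closed curve that meets the block only by crossing its band once, and a second simple closed curve that misses the block and crosses the first once. Adding the first curve splits the boundary into two components, and adding the second joins them again. So $Z$ has genus $h+1$ and connected boundary.

\subsection{Sweeping across a connector}
\begin{lem}\label{sweep}
Suppose that the eastern strip along $\alpha$ of some short slide of $Y$ does not point east. Then for every long pair $(\alpha,\beta)$, the strip along $\alpha$ of every slide of $Y'$ along $(\alpha,\beta)$ points west.
\end{lem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.72,band/.style={line width=2.4pt,gray}]
\draw (0,-3)--(0,3);
\draw[band,rounded corners] (-0.25,1.2)--(-0.25,-2.25)--(-1.15,-2.25)--(-1.15,2.3)--(0.3,2.3)--(0.3,1.2);
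\node[right] at (0,0) {$\alpha$};
\node[right] at (0,-2.5) {$\nu$};
\node at (0,-3.6) {Step 1};
\begin{scope}[xshift=6cm]
\draw[band] (0.2,-3)--(0.2,-1.2) (-0.2,-1.2)--(-0.2,1.2) (0.2,1.2)--(0.2,3);
\draw (-0.2,-3)--(-0.2,-1.2) (0.2,-1.2)--(0.2,1.2) (-0.2,1.2)--(-0.2,3);
\node[left] at (-0.2,0) {$c$};
\node[right] at (0.2,0.05) {$c'$};
\node at (0,-3.6) {Step 2};
\end{scope}
\begin{scope}[xshift=12cm]
\draw (0,-3)--(0,3) (0.35,1.7)--(0,2.35);
\draw[band] (0.25,-1.2)--(0.25,1.2) (0.6,1.25)--(2,0) (-2,0)--(-0.6,-1.25);
\node at (1.6,0.9) {$\beta$};
\node at (0,-3.6) {Step 4};
\end{scope}
\foreach \x in {0,6,12}{
\begin{scope}[xshift=\x cm]
\draw[dotted] (-2,-3)--(-2,3) (2,-3)--(2,3);
\draw (-2,3)--(2,3) (-2,-3)--(2,-3);
\node[above] at (1.3,3) {$m$};
\draw[fill=gray!15] (0,1.2) circle (0.7);
\draw[fill=gray!15] (0,-1.2) circle (0.7);
\node at (0,1.2) {$Y$};
\node at (0,-1.2) {$Y'$};
\end{scope}}
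\end{tikzpicture}
\caption{The part outside $Y\cup Y'$ of each construction. Opposite sides are identified. The thick line is the band of a slide.}
\label{picture}
\end{figure}

\begin{proof}
By the change of coordinates principle we may draw $S$ as in Figure \ref{picture}, with east on the right. Start from a rectangle with opposite sides identified, and replace two disks on its vertical midline by $Y$ (above) and $Y'$ (below). The connector $\alpha$ is the part of the midline between them, and $\nu$ is the rest of the midline. The connector $\beta$ goes from the east of $Y$, across the vertical side, to the west of $Y'$. Let $m$ be the closed curve given by the horizontal side. The remaining handles and the marked points are attached in a small disk that all our constructions avoid.

A nonseparating arc of $Y$ in the sense of Section 3 is the same as an isotopy class, relative to the endpoints, of nonseparating embedded arcs in $Y$ from $\alpha$ to $\nu$. We orient $\R$ so that $u\to u'$ means that the two arcs can be drawn disjointly, with $u'$ east of $u$ at $\alpha$ and west of $u$ at $\nu$. We do the same for $Y'$.

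For such arcs $u\subset Y$ and $v\subset Y'$, put $c(u,v)=\alpha\cup u\cup\nu\cup v$. Let $C\subset Y\setminus u$ be a subsurface of genus $h-1$ with connected boundary that meets $\partial Y$ in a small interval just east of $\nu$. Join this interval to $\nu$ by a short segment. A regular neighborhood of the union of $c(u,v)$, $m$, $C$ and the segment is a block with one strip along $\alpha$. We call it a \emph{relay} for $(u,v)$. The pair $(u,v)$ is \emph{good} if the strip of every relay for it points west.

\step{Step 1: Some pair is good.} Let $W$ be the given short slide. By moving the ends of its western strip around $\partial Y$ and $\partial Y'$, we can draw it as in the first picture, for suitable $u$ and $v$. It consists of $Y_u$ and a band. The band leaves the bottom of $Y$ and runs down the west side of $\alpha$ and $v$. It then goes back up to the west of $Y'$ and $Y$, crosses $\nu$, and ends at the top of $Y$, east of $u$.

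Let $Z$ be a regular neighborhood of $W\cup c(u,v)\cup m$. Every relay for $(u,v)$ can be drawn in $Z$, with $C\subset Y_u$ and with the short segment inside the end of the band.

We construct the curve $d$ of Lemma \ref{compare}. Start between $\alpha$ and the eastern strip of $W$, and go north between $Y_u$ and $u$. At the top of $Y$ turn west, and descend between the two strips of $W$ to $Y'$. Since $v$ is nonseparating, we can pass through $Y'\setminus Z$ to the east of $Y'$. Cross the vertical side of the rectangle to reach the west side of $\nu$ below $Y'$, and return northward between the band and $v$. By Lemma \ref{compare}, $(u,v)$ is good.

\step{Step 2: If $(u,v)$ is good, $u\to u'$ and $v\to v'$, then $(u',v')$ is good.} Draw $c=c(u,v)$ and $c'=c(u',v')$ disjointly, as in the second picture. The union $A$ of $Y_{u'}$ with a thin neighborhood of $c$ is a slide of $Y$ that misses $c'$. Let $Z$ be a regular neighborhood of $A\cup m\cup c'$.

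The surface $Z$ contains a relay for $(u,v)$, because we can choose $C$ in $Y\setminus(u\cup u')$. Up to an isotopy away from $\alpha$, it also contains every relay for $(u',v')$. To see this, put $C$ in $Y_{u'}$ and move the end of the short segment up $c'$ and onto $m$, so that the segment runs along $c$.

For the curve $d$, start between $c$ and $c'$ along $\alpha$, and go north along the west side of $u'$, outside $Y_{u'}$. From the top of $Y$ descend on the west to $Y'$, and return through the connected surface $Y'\setminus(v\cup v')$. By Lemma \ref{compare}, $(u',v')$ is good.

\step{Step 3: Every pair is good.} Let $(u,v)$ be good and let $(u',v')$ be arbitrary. Taking powers of twisting elements, choose $\gamma\in\Gamma_Y$ and $\gamma'\in\Gamma_{Y'}$ with $\gamma u'\ge u+2$ and $\gamma'v'\ge v+2$. Proposition \ref{positive} gives sequences $u\leadsto\gamma u'$ and $v\leadsto\gamma'v'$ of equal length. By Step 2, $(\gamma u',\gamma'v')$ is good. Since $\sigma(\gamma\gamma')$ is the identity on $\wt X$, equation \eqref{equivariance} shows that $(u',v')$ is good.

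\step{Step 4: Returning to slides.} Take a relay for $(u,v)$. Consider a regular neighborhood in $Y$ of the union of $u$, $C$ and the short piece of $\partial Y$ between them. Let $u''$ be its eastern frontier. This arc is homologous to $u$, so it is nonseparating. Attach to $Y'_v$ a band that runs up the east side of $\alpha$, along $u''$, and then along $\beta$, as in the third picture. The result is a slide of $Y'$ along $(\alpha,\beta)$ that is disjoint from the relay. Its strip points west by \eqref{rule} and Step 3. The group $\Mod(Y)\times\Mod(Y')$ permutes the relays and is transitive on these slides, so every such slide arises in this way.
\end{proof}

\begin{prop}\label{channel}
For each connector $\alpha$ and each lift $\wt\alpha\subset\wt X$, there is one side of $\alpha$ to which all strips along $\alpha$ of all slides of $Y$ and $Y'$ point.
\end{prop}
\begin{proof}
Lemma \ref{sweep} also holds with east and west exchanged, and with $Y$ and $Y'$ exchanged.

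Consider a long slide of $Y'$, made of $Y'_v$ and a band through $u$. It is disjoint from a short slide of $Y$, made of $Y_u$ and a band through $v$, whose two strips lie on either side of its strip along $\alpha$. By transitivity, every short slide of $Y$ along $\alpha$ arises like this.

Fix one long slide of $Y'$. After exchanging the names of the sides, we may assume that its strip does not point east. By \eqref{rule}, the hypothesis of Lemma \ref{sweep} holds. So the strips of all long slides of $Y'$ point west. By \eqref{rule}, so do the eastern strips of all short slides of $Y$. The western strips point west as well, for otherwise Lemma \ref{sweep} would make the long slides point east.

By symmetry, the strips of the long slides of $Y$ and the short slides of $Y'$ also point to a common side. A long slide of $Y'$ has a neighbor just east of it, so by \eqref{rule} this side is west.
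\end{proof}

\subsection{The proof of Theorem \ref{slides}}
By symmetry let $W$ be a slide of $Y$ along $(\alpha,\beta)$. By Proposition \ref{channel}, applied to all lifts of $\alpha$ and $\beta$ in $\wt X$, every lift of $W$ that meets $\wt X$ points to an adjacent outer region that also meets $\wt X$. In particular none of these lifts is $R_W$. So it suffices to prove that $R_W$ meets $\wt X$.

Push $Y_u$ slightly into $Y$, so that $\partial W$ is transverse to $\partial X$. Then $\partial W$ consists of the four sides of its two strips, two arcs in $Y'$ parallel to $v$, and two arcs in $Y$, each joining the two sides of one strip. All these arcs are essential. So a lift of $\partial W$ crosses a lift of a component of $\partial X$ at most once, and the same holds for the neighbors $W_\pm$.

Call a side of a strip positive or negative according as $W_+$ or $W_-$ runs along it. The two sides of a strip have opposite signs. Each interval of $\partial X\setminus W$ joins a side of the $\alpha$-strip to a side of the $\beta$-strip of the opposite sign. We take $W_+$ to fill almost all of $(Y\cup Y')\setminus W$. Then $\partial W_+$ runs parallel to $\partial W$ everywhere except along the negative sides. We do the same for $W_-$.

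Suppose that $R_W$ misses $\wt X$. Among the vertices of $\mathcal T_W$ that meet $\wt X$, let $V$ be the closest to $R_W$. By the first paragraph, $V$ is an outer region. The next vertex toward $R_W$ is a lift $\wt W^*$ that misses $\wt X$ and does not point to $V$. All other lifts adjacent to $V$ point to $V$. Let $\ell^*$ be the line between $V$ and $\wt W^*$, and let $L$ be the boundary line of $\wt X$ behind which $\ell^*$ lies.

The intersection $V\cap L$ is an interval. Let $\ell_+$ and $\ell_-$ be the boundary lines of $V$ through its endpoints, named by the signs of their parts in $\wt X$. Follow $\ell_\pm$ from $\wt X$ across $L$ until it first leaves a lift of $Y'$, and let $L_\pm$ be the line through which it leaves. We claim that $\ell^*$ lies behind $L_-$.

Let $\wt W_+\subset V$ be the lift of $W_+$ that runs along $\ell_+$ in $\wt X$. The lift of $W$ across $\ell_+$ points to $V$. By Proposition \ref{channel}, $\wt W_+$ points to the side of its strip that faces away from $\ell_+$. Let $K$ be the corresponding component of $\wt S\setminus\wt W_+$. Since $\wt W^*$ does not point to $\wt W_+$, Lemma \ref{point} gives $\ell^*\subset K$.

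The line $\partial K$ follows the strip, then follows $V\cap L$, and crosses $L$ next to $\ell_-$. Between $L$ and $L_-$ the line $\ell_-$ contains no negative side: it either crosses a lift of $Y'$ at once, or first crosses a lift of $Y$ and returns along the positive side of the same strip. So $\partial K$ is parallel to $\ell_-$ from $L$ to $L_-$. The connected set $\overline V\cap K$ meets each of $L$ and $L_-$ in one interval. Hence its part between these lines is a thin rectangle along $\ell_-$. As $\ell^*\ne\ell_-$, the claim follows.

By symmetry $\ell^*$ also lies behind $L_+$. The lines $L_+$ and $L_-$ are at the same distance from $\wt X$ in the tree dual to $\partial X$, so they coincide. Thus $\ell_+$ and $\ell_-$ cross one lift of $Y'$ between the same two boundary lines. But one of them enters it from the $\alpha$-strip and the other from the $\beta$-strip. So $v$ is homotopic to its reverse. This is impossible, because $[v]\ne0$ in the torsion-free group $H_1(Y',\partial Y')$. \qed

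\section{Applications of Theorem \ref{slides}}
In this section we extend $\sigma$ to $\PMod_{g,n}$ and finish the proofs.

Let $F$ be an unmarked subsurface with connected boundary, such that $F$ and its complement have positive genus. A \emph{bridge} for $F$ is a simple closed curve that meets each of $F$ and $\overline{S\setminus F}$ in one nonseparating arc. The standard generators \cite[Section 4.4]{FM} show that $\PMod_{g,n}$ is generated by the classes supported in $F$, the classes supported outside $F$, and the twist about any one bridge.

\subsection{The region of a nonseparating curve}
\begin{lem}\label{allouter}
Every block is outer.
\end{lem}
\begin{proof}
Arrange $2h+1$ handles along a circle, and let $Y_i$ be the block formed by $h$ consecutive handles starting from the $i$th. Then $Y_i$ and $Y_{i+h}$ are disjoint, so these blocks form a cycle of odd length under disjointness. By Lemma \ref{meet} there are two disjoint outer blocks $Y,Y'$.

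Let $\mathcal G$ be the set of $f\in\PMod_{g,n}$ such that $fY$ and $fY'$ are outer. Consider a curve $c=\alpha\cup u\cup\beta\cup v$, with $(\alpha,\beta)$ long or short and with $u\subset Y$ and $v\subset Y'$ nonseparating. The block $Y$ is the union of $Y_u$ and a handle with cocore $u$, and $T_c^{\pm1}$ drags this handle around $c$. So $T_c^{\pm1}Y$ is a slide of $Y$, and likewise $T_c^{\pm1}Y'$ is a slide of $Y'$. Theorem \ref{slides}, applied to $fY$ and $fY'$, shows that $\mathcal G$ is closed under right multiplication by $T_c^{\pm1}$. It is also closed under right multiplication by the classes preserving $Y$ and $Y'$.

These elements generate $\PMod_{g,n}$. Indeed, let $D$ be a regular neighborhood of $Y\cup\alpha\cup Y'$. The Lickorish generators of $\Mod(D)$ can be taken to be twists in $Y$, twists in $Y'$, and one $T_c$ with $c$ short. Classes supported outside $D$ preserve $Y$ and $Y'$, and a long curve $c$ through $\alpha$ is a bridge for $D$. So $\mathcal G=\PMod_{g,n}$.
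\end{proof}

Let $a$ be a nonseparating simple closed curve and $Y$ a block containing it. Let $R_a$ be the component of the preimage of $S\setminus a$ that contains $R_Y$.

\begin{lem}\label{independent}
The region $R_a$ does not depend on $Y$.
\end{lem}
\begin{proof}
Let $c$ be a bridge for $Y$ disjoint from $a$. By change of coordinates there is a block $Y'$ for which $W=T_c^{\pm1}Y$ is a slide of $Y$. It contains $a$. By Lemma \ref{allouter} and Theorem \ref{slides}, $R_W$ meets $R_Y$. So $W$ and $Y$ give the same $R_a$.

We show that such moves connect all blocks containing $a$. Cut $S$ along $a$, and collapse the two new boundary circles to marked points $y_1,y_2$. The pure mapping class group of the new surface is transitive on these blocks. So it suffices to see that this group is generated by classes preserving $\partial Y$ and twists about bridges for $Y$.

After forgetting $y_1$ and $y_2$, this follows from the generators recalled above, and is clear if $h=1$. By the Birman exact sequence it remains to push each $y_i$ along a generating set of loops. We use loops inside $Y$, and simple loops that follow a fixed arc to $\partial Y$, go around a nonseparating loop outside $Y$, and return. Pushes of the first kind preserve $\partial Y$. A push of the second kind is $(T_eT_{e'}^{-1})^{\pm1}$, where $e$ lies outside $Y$ and $e'$ meets $Y$ in an arc separating $y_1$ from $y_2$. Such a curve $e'$ is a bridge for $Y$.
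\end{proof}

\subsection{The proof of Theorem \ref{group}}
Let $G$ be the group of lifts $\wt f$ of classes $f\in\PMod_{g,n}$ such that $\wt fR_b=R_{fb}$ for all nonseparating curves $b$. By \eqref{equivariance} it contains $\sigma(\Gamma)$. It meets $\pi$ trivially, because no essential closed curve can be homotoped off every nonseparating curve. We claim that $G$ maps onto $\PMod_{g,n}$.

For a nonseparating curve $a$, let $\wt T_a$ be the lift of $T_a$ that is the identity on $R_a$ away from its boundary. If $i(a,b)=1$, then $a$ and $b$ lie in one block $Y$, and $\wt T_a$ is the identity on $R_Y$. By Lemma \ref{independent},
\begin{equation}\label{once}
\wt T_a^{\pm1}R_b=R_{T_a^{\pm1}b}\qquad\text{whenever }i(a,b)=1 .
\end{equation}

Fix $a$, and let $\mathcal S$ be the set of nonseparating curves $b$ with $\wt T_aR_b=R_{T_ab}$. For $b\in\mathcal S$ we have $\wt T_a\wt T_b\wt T_a^{-1}=\wt T_{T_ab}$. So if $b,b'\in\mathcal S$ and $i(b,b')=1$, then \eqref{once} gives
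\[
\wt T_aR_{T_b^{\pm1}b'}=\wt T_a\wt T_b^{\pm1}R_{b'}=\wt T_{T_ab}^{\pm1}R_{T_ab'}=R_{T_aT_b^{\pm1}b'} .
\]
That is, $T_b^{\pm1}b'\in\mathcal S$.

By \eqref{once}, $\mathcal S$ contains every curve that crosses $a$ once. If $b$ is nonseparating and disjoint from $a$, choose $e$ crossing both once. Then $e$ and $T_be$ lie in $\mathcal S$, and hence so does $b=T_eT_be$.

Choose a set $\mathcal K\ni a$ of nonseparating curves, any two crossing at most once, whose twists generate $\PMod_{g,n}$ \cite[Section 4.4]{FM}. We have shown that $\mathcal K\subset\mathcal S$. If $f\mathcal K\subset\mathcal S$ and $b\in\mathcal K$, then
\[
fT_b^{\pm1}\mathcal K=T_{fb}^{\pm1}f\mathcal K\subset\mathcal S .
\]
By induction on word length, $\mathcal S$ contains all nonseparating curves. So $\wt T_a\in G$, which proves the claim.

Thus $G$ is the image of a splitting over all of $\PMod_{g,n}$. Since $g>2$, Chen's theorem \cite[Theorem 1.1]{Chen} says that $G$ fixes a point $\wt x_i\in\wt P$. For $n=0$ this is a contradiction, so no $\sigma$ exists.

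It remains to prove uniqueness. The group $G$ fixes no other point of $\wt P$. Indeed, pushing $x_j$ for $j\ne i$ moves the lifts of $x_j$, and pushing $x_i$ acts on $\pi\wt x_i\cong\pi$ by conjugation, where $\pi$ has trivial center. Now suppose that $\sigma(\Gamma)$ fixes $\wt x\in\wt P$. Then every $R_Y$, and hence every $R_b$, contains $\wt x$. So the lifts of pure mapping classes fixing $\wt x$ lie in $G$, and they make up all of $G$. Therefore $\wt x=\wt x_i$. \qed

\subsection{The proofs of Theorem \ref{sharp} and Corollary \ref{examples}}\label{last}
\begin{proof}[\bf Proof of Theorem \ref{sharp}]
By \cite[Theorem 1.1 and Section 1.3]{CMM}, a suitable power of $f\in\Mod_{g,0}$ has as its normal closure a free group of infinite rank in each of two cases:
\begin{itemize}
\item $f$ is the twist about a separating curve of genus $g/2$;
\item $f$ is a partial pseudo-Anosov class with connected support $Y$, and $Y$ meets essentially the boundary of each of its other translates.
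\end{itemize}
For even $g$ we use the first case. For odd $g$ we use the second, with $Y$ a block of genus $(g+1)/2$. The condition holds because the complement of $Y$ contains no other translate of $\partial Y$.

Let $F$ be the resulting free group and $\Gamma$ its preimage in $\PMod_{g,n}$. Then $\Gamma$ is normal and contains a nontrivial element supported on a block of genus $\lceil g/2\rceil$. Lifting a basis of $F$ arbitrarily gives uncountably many splittings over $F$, and they pull back to distinct splittings over $\Gamma$. Since $\pi$ is countable, they form uncountably many conjugacy classes.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{examples}]
All the listed groups are normal in $\PMod_{g,n}$. Those in 1) contain a nontrivial element supported on a block of genus one, namely its boundary twist or a power of a nonseparating twist.

A block of genus two contains two separating curves whose twists generate a nonabelian free subgroup of the Torelli group. This subgroup is not solvable. So it meets nontrivially every term of the derived series, and hence every term of the lower central series and of the Johnson filtration.

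By Lemma \ref{normal}, $\Gamma$ is $1$-twisting in case 1) and $2$-twisting in case 2). Theorem \ref{general} finishes the proof.
\end{proof}

\end{document}
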